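\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}

\title{Bounded turning and Lipschitz mixers in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 51F30; Secondary 30L10, 54C15, 54F15}
\keywords{Lipschitz mixer, bounded turning, planar continuum, dendrite, Lipschitz retract}

\begin{document}

\begin{abstract}
Kovalev showed that bounded turning characterizes the metric arcs with a Lipschitz mixer and the metric circles with a local one. We extend both results to continua that lie in a two-dimensional polyhedron or in a product of two one-dimensional metric spaces. In particular, a planar continuum has a Lipschitz mixer exactly when it has bounded turning and connected complement. The criteria fail in every polyhedron of higher dimension. With no restriction on dimension, we identify the compact spaces that have a $1$-Lipschitz mixer as the $1$-Lipschitz retracts of products of arcs of $1$-bounded turning.
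\end{abstract}

\maketitle

\section{Introduction}

A continuous map $\sigma\colon X^3\to X$, where $X$ is a metric space, is called a \emph{mixer} if it follows the majority rule:
\begin{equation}\label{eq-majority}
\sigma(a,a,b)=\sigma(a,b,a)=\sigma(b,a,a)=a,\qquad a,b\in X.
\end{equation}
The notion is due to van Mill and van de Vel~\cite{vMvdV}, who proved that a finite-dimensional continuum has a mixer exactly when it is an absolute retract. Hohti~\cite{Hohti} found a Lipschitz analog: a compact quasiconvex subset of $\mathbb R^n$ has a Lipschitz mixer exactly when it is a Lipschitz retract of $\mathbb R^n$. However, a space with a Lipschitz mixer need not contain any nonconstant rectifiable path. Kovalev~\cite[Theorems 1.1 and 1.2]{Kovalev} showed that bounded turning is necessary and sufficient for a metric arc to have a Lipschitz mixer, and for a metric circle to have a local one. Our main result carries the first of these theorems to dimension two. The terminology is explained in~\S\ref{sec-def}.

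\begin{theorem}\label{thm-main}
Let $X$ be a continuum contained in a two-dimensional polyhedron, or in a product of two metric spaces of topological dimension at most one. Then $X$ admits a Lipschitz mixer if and only if it is contractible and has bounded turning. The mixer can be chosen symmetric.
\end{theorem}

No doubling or rectifiability condition is imposed on $X$ or on the two factors. The following special cases are the simplest to state.

\begin{corollary}\label{cor-plane}
A continuum in $\mathbb R^2$ admits a Lipschitz mixer if and only if it has bounded turning and its complement is connected. A one-dimensional continuum admits a Lipschitz mixer if and only if it is a dendrite of bounded turning.
\end{corollary}

In particular, the class of planar continua with a Lipschitz mixer is preserved by quasiconformal maps of the plane. The theorem on circles has a parallel extension.

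\begin{theorem}\label{thm-local}
Let $X$ be as in Theorem~\ref{thm-main}, and suppose that it is locally connected. Then $X$ admits a local Lipschitz mixer if and only if it is locally contractible and has bounded turning. The local mixer can be chosen symmetric.
\end{theorem}

The range of dimensions is optimal: both theorems fail in every polyhedron of dimension at least three (Example~\ref{ex-cusp}). In higher dimensions we do not obtain a criterion for general Lipschitz mixers. We do settle the case of Lipschitz constant $1$, where it turns out that arcs generate all compact examples. Here and below, products carry the supremum metric.

\begin{theorem}\label{thm-nonexp}
A compact metric space admits a $1$-Lipschitz mixer if and only if it is isometric to a $1$-Lipschitz retract of a bounded product of metric arcs of $1$-bounded turning.
\end{theorem}

Closed simply connected planar sets in which points can be joined by rectifiable paths are $\mathrm{CAT}(0)$ in their length metric~\cite{Ricks, LS}. That metric is unavailable here. Our model is instead the description of a simple rectilinear polygon by two trees, formed by its maximal vertical and horizontal segments; see Bandelt, Chepoi and Eppstein~\cite{BCE}. In Section~\ref{sec-global} we show that such coordinates exist on arbitrary simply connected Peano continua in a product of one-dimensional spaces, and that the resulting median is controlled by diameters rather than lengths. Section~\ref{sec-local} localizes the construction, and Section~\ref{sec-poly} reduces polyhedra to products. Section~\ref{sec-nonexp} proves Theorem~\ref{thm-nonexp} by adapting a method of Jawhari, Misane and Pouzet~\cite{JMP}. The remaining problems are discussed in Section~\ref{sec-questions}.

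\section{Definitions and preliminary results}\label{sec-def}

By our convention on products, a mixer is $L$-Lipschitz if
\[
d(\sigma(a_1,a_2,a_3),\sigma(a_1',a_2',a_3'))\le L\max_k d(a_k,a_k').
\]
The sum metric used in~\cite{Kovalev} gives the same class of Lipschitz mixers. Comparison with $\sigma(a,a,c)=a$ yields
\begin{equation}\label{eq-near}
d(\sigma(a,b,c),a)\le L\,d(a,b).
\end{equation}
A mixer is \emph{symmetric} if its value does not depend on the order of the arguments.

\begin{definition}
A \emph{local Lipschitz mixer} is a Lipschitz map into $X$ which, for some $r>0$, is defined on all triples of diameter at most $r$ and satisfies~\eqref{eq-majority} there.
\end{definition}

A \emph{continuum} is a nonempty compact connected metric space, and a \emph{Peano continuum} is a locally connected one. A Peano continuum is $LC^1$ if for each $\epsilon>0$ there is $\delta>0$ such that every loop of diameter at most $\delta$ extends to a map of the disk with image of diameter at most $\epsilon$. Locally contractible continua are $LC^1$. Dimension always means covering dimension. A \emph{polyhedron} is the union of a finite simplicial complex in a Euclidean space, with the Euclidean metric.

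\begin{definition}
A metric space has \emph{$C$-bounded turning}, $C\ge1$, if each pair of its points $a,b$ lies in a continuum of diameter at most $Cd(a,b)$. It has \emph{bounded turning} if this holds for some $C$.
\end{definition}

A continuum of bounded turning is locally connected, so its connected open subsets are path-connected. After increasing $C$, we can therefore join $a$ to $b$ by a path of diameter at most $Cd(a,b)$.

The necessity parts of Theorems~\ref{thm-main} and~\ref{thm-local} follow from arguments in~\cite{vMvdV} and~\cite[Proposition 3.2]{Kovalev}, which we recall.

\begin{proposition}\label{prop-necessary}
A finite-dimensional continuum with an $L$-Lipschitz mixer, $L\ge 1$, is contractible and has $2L$-bounded turning. A finite-dimensional Peano continuum with a local Lipschitz mixer is locally contractible and has bounded turning.
\end{proposition}

\begin{proof}
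If $E$ is a continuum containing $a$ and $b$, then so is $\sigma(\{a\}\times\{b\}\times E)$, and the latter has diameter at most $2Ld(a,b)$ by~\eqref{eq-near}. For a global mixer take $E=X$. For a local mixer, local connectedness provides $E$ with $\diam E\le r$ whenever $d(a,b)$ is below a fixed threshold, and all other pairs are handled by $X$ itself. In both cases $X$ has bounded turning.

Let $f\colon S^n\to X$ be continuous, $n\ge1$, with $\diam f(S^n)\le r$ in the local case. Choose three disjoint open caps $U_k\subset S^n$ and retractions $u_k$ of the closed unit ball onto the cells $S^n\setminus U_k$. The map $\sigma(f\circ u_1,f\circ u_2,f\circ u_3)$ extends $f$ to the ball, and its values are within $L\diam f(S^n)$ of $f(S^n)$. Thus $X$ is locally $n$-connected for all $n$, and also $n$-connected for all $n$ in the global case. For finite-dimensional compacta these properties imply local contractibility and contractibility, respectively~\cite[Chapter V]{Borsuk}.
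\end{proof}

A \emph{dendrite} is a Peano continuum with no simple closed curve. We use the following standard facts about a dendrite $D$~\cite[Chapter X]{Nadler}. Its subcontinua are dendrites. Two points $a,b$ are joined by a unique, possibly degenerate, arc $[a,b]$, and every connected set containing $a$ and $b$ contains this arc. If $U$ is a component of $D\setminus\{m\}$, then $D\setminus U$ is connected. The arcs $[a_j,a_k]$, $1\le j<k\le3$, have exactly one common point $m=\med(a_1,a_2,a_3)$. It follows that a component of $D\setminus\{m\}$ contains $a_k$ for at most one index $k$.

\begin{lemma}\label{lem-dendrite}
If the medians $m=\med(a_1,a_2,a_3)$ and $m'=\med(a_1',a_2',a_3')$ in a dendrite $D$ are distinct, then $[m,m']\subset[a_k,a_k']$ for some $k$.
\end{lemma}

\begin{proof}
Let $U$ be the component of $D\setminus\{m\}$ containing $m'$, and $U'$ the component of $D\setminus\{m'\}$ containing $m$. There is an index $k$ with $a_k\notin U$ and $a_k'\notin U'$. The connected set $D\setminus U'$ contains $m'$ and misses $m$, so it lies in $U$. Hence $a_k'\in U$, which forces $m\in[a_k,a_k']$. Symmetrically, $m'\in[a_k,a_k']$.
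\end{proof}

Every continuous map $f\colon Z\to Y$ from a continuum to a metric space has a \emph{monotone-light factorization} $f=\ell\circ q$~\cite[Chapter XIII]{Nadler}. Here $q\colon Z\to D$ is a continuous surjection onto a continuum, the fibers of $q$ are the components of the fibers of $f$, and the fibers of $\ell$ are totally disconnected. The map $q$ is \emph{monotone}: preimages of connected sets are connected.

\begin{lemma}\label{lem-factor}
Suppose in this situation that $Z$ is a Peano continuum and $\dim Y\le1$.
\begin{enumerate}[(a)]
\item If $Z$ is simply connected, then $D$ is a dendrite.
\item If $Z$ is $LC^1$, then all subcontinua of $D$ of sufficiently small diameter are dendrites.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $D$ is a Peano continuum. Since $\ell$ has zero-dimensional fibers, $\dim D\le1$, and consequently every continuous map from a closed subset of $D$ to $S^1$ extends to $D$~\cite[Theorems VI.7 and VI.4]{HW}. Write $[D,S^1]$ for the group of homotopy classes of maps $D\to S^1$. Composition with $q$ embeds this group in $[Z,S^1]$. Indeed, if $g\circ q=e^{ih}$ with $h$ continuous and real, then $h$ is constant on the connected fibers of $q$ and descends to $D$. By the lifting criterion, $[Z,S^1]$ embeds in $\operatorname{Hom}(\pi_1(Z),\mathbb Z)$.

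(a) Here $[D,S^1]=0$. If $D$ contained a simple closed curve, a homeomorphism of this curve onto $S^1$ would extend to an essential map on $D$.

(b) An $LC^1$ Peano continuum has finitely generated fundamental group, so $[D,S^1]$ has finite rank. Suppose that $D$ contains arbitrarily small simple closed curves. Given $n$, choose such curves $S_1,\dots,S_n$ with $\diam S_k>\sum_{j>k}\diam S_j$. Then some subarc of $S_k$ misses all $S_j$ with $j>k$. Hence there is a map $g_k\colon D\to S^1$ which has degree one on $S_k$ and is constant on each $S_j$, $j>k$. The classes of $g_1,\dots,g_n$ are independent, which is impossible for large $n$.

Thus for some $\eta>0$ there is no simple closed curve in $D$ of diameter less than $3\eta$. Cover $D$ by finitely many Peano continua of diameter less than $\eta$. If $E\subset D$ is a continuum with $\diam E<\eta$, the union of those members of the cover that meet $E$ is a dendrite. Therefore $E$ is a dendrite too.
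\end{proof}

\section{Existence of Lipschitz mixers in products}\label{sec-global}

In this section and the next one, $X$ is a continuum in $Y_1\times Y_2$, where $\dim Y_i\le 1$. Note that $\dim X\le2$. We denote the projections by $p_i\colon X\to Y_i$, and their monotone-light factorizations by $p_i=\ell_i\circ q_i$, with $q_i\colon X\to D_i$.

The key observation is that medians in two monotone images can always be attained at a single point.

\begin{lemma}\label{lem-crossing}
Let $h_i\colon Z\to T_i$, $i=1,2$, be monotone maps of a continuum onto dendrites. For any $z_1,z_2,z_3\in Z$ there is $z\in Z$ such that
\[
h_i(z)=\med(h_i(z_1),h_i(z_2),h_i(z_3)),\qquad i=1,2.
\]
\end{lemma}

\begin{proof}
Call the two medians $m_1,m_2$ and let $F=h_1^{-1}(m_1)$. If the lemma fails, the connected set $h_2(F)$ lies in a component $U$ of $T_2\setminus\{m_2\}$. The set $E=h_2^{-1}(T_2\setminus U)$ is connected and contains $z_k$ for at least two indices $k$. Hence $m_1\in h_1(E)$, although $E$ is disjoint from $F$.
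\end{proof}

For $x,y\in X$ let $\rho_i(x,y)$ be the infimum of $\diam p_i(E)$ over the continua $E\subset X$ that contain $x$ and $y$. Then $\rho=\max(\rho_1,\rho_2)$ is a metric with $d\le\rho$. If $X$ has $C$-bounded turning, then also $\rho\le Cd$.

\begin{proposition}\label{prop-global}
If $X$ is a simply connected Peano continuum, then $(X,\rho)$ admits a symmetric $1$-Lipschitz mixer.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-factor}, $D_1$ and $D_2$ are dendrites. The map $(q_1,q_2)$ is injective because $(p_1,p_2)$ is. By Lemma~\ref{lem-crossing}, there is therefore a unique point $\sigma(a_1,a_2,a_3)\in X$ with
\[
q_i(\sigma(a_1,a_2,a_3))=\med(q_i(a_1),q_i(a_2),q_i(a_3)),\qquad i=1,2.
\]
The map $\sigma$ is symmetric and satisfies~\eqref{eq-majority}.

Given $x,y\in X$, let $J=[q_i(x),q_i(y)]$. Every continuum $E$ containing $x$ and $y$ satisfies $q_i(E)\supset J$, with equality for the continuum $E=q_i^{-1}(J)$. Hence
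\[
\rho_i(x,y)=\diam\ell_i\big([q_i(x),q_i(y)]\big).
\]
Lemma~\ref{lem-dendrite} now gives, for $i=1,2$,
\[
\rho_i(\sigma(a_1,a_2,a_3),\sigma(a_1',a_2',a_3'))\le\max_k\rho_i(a_k,a_k').\qedhere
\]
\end{proof}

We obtain Theorem~\ref{thm-main} for products in a quantitative form.

\begin{corollary}\label{cor-product}
For a continuum $X\subset Y_1\times Y_2$ the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is simply connected and has bounded turning;
\item $X$ admits a symmetric Lipschitz mixer;
\item $X$ admits a Lipschitz mixer;
\item $X$ is contractible and has bounded turning.
\end{enumerate}
In this case $C$-bounded turning yields a $C$-Lipschitz mixer, and an $L$-Lipschitz mixer, $L\ge1$, yields $2L$-bounded turning.
\end{corollary}

\begin{proof}
Proposition~\ref{prop-global} and the inequalities $d\le\rho\le Cd$ give (i)$\implies$(ii). Proposition~\ref{prop-necessary} gives (iii)$\implies$(iv). The implications (ii)$\implies$(iii) and (iv)$\implies$(i) are immediate.
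\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-plane}]
A planar Peano continuum is contractible if and only if its complement is connected~\cite[Chapter V]{Borsuk}. This proves the first statement. For the second, take $Y_1=X$ and let $Y_2$ be a point. Dendrites are contractible, and a contractible one-dimensional Peano continuum is a dendrite by Lemma~\ref{lem-factor} applied to the identity map.
\end{proof}

\section{Local Lipschitz mixers in products}\label{sec-local}

The median of Proposition~\ref{prop-global} has the property that both fibers through it meet every path joining two of the three given points. We localize this property by allowing only small paths and small pieces of fibers.

\begin{proposition}\label{prop-local}
If $X\subset Y_1\times Y_2$ is an $LC^1$ continuum of bounded turning, then it admits a symmetric local Lipschitz mixer.
\end{proposition}

\begin{proof}
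Fix $C\ge1$ such that any $x,y\in X$ are joined by a path of diameter at most $Cd(x,y)$. Call a continuum $V\subset X$ \emph{$i$-level} if $p_i$ is constant on $V$.

\emph{Step 1: level continua.} We claim that there is $\epsilon>0$ with the following property: any two points $x,y$ of an $i$-level continuum $V$ with $\diam V\le\epsilon$ are joined within $V$ by a path of diameter at most $Cd(x,y)$.

Let $j=3-i$, and let $E$ be a path in $X$ from $x$ to $y$ with $\diam E\le Cd(x,y)$. Then $\diam(V\cup E)\le(C+1)\epsilon$. By Lemma~\ref{lem-factor}(b) and uniform continuity, $\epsilon$ can be chosen so that $q_j(V\cup E)$ is always a dendrite. The arc $J$ from $q_j(x)$ to $q_j(y)$ in this dendrite lies in both $q_j(V)$ and $q_j(E)$. Since $p_j$ is injective on $V$, so is $q_j$. Thus $A=V\cap q_j^{-1}(J)$ is an arc from $x$ to $y$, and
\[
\diam A=\diam p_j(A)=\diam\ell_j(J)\le\diam p_j(E)\le Cd(x,y).
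\]
This proves the claim.

Write $x\sim_i y$ if $x$ and $y$ lie in an $i$-level continuum of diameter at most $\epsilon$. This relation is closed, because such continua form a compact family in the Hausdorff metric. Choose $\delta\in(0,\epsilon/2]$ so that every loop of diameter at most $2\delta$ has a filling of diameter at most $\epsilon/2$. Put $r=\delta/(8C^3)$.

\emph{Step 2: centers.} Let $a=(a_1,a_2,a_3)$ be a triple of diameter at most $r$. A \emph{side} of $a$ is a path of diameter at most $\delta$ from $a_j$ to $a_k$, where $j\ne k$. A point $m\in X$ is a \emph{center} of $a$ if, for both $i=1,2$, every side of $a$ contains a point $x$ with $x\sim_i m$.

We show that a center exists. Each side imposes a closed condition on $m$, so by compactness it suffices to consider finitely many sides. Form a graph $G$ with vertices $z_1,z_2,z_3$ and one edge for each of these sides. The sides define a map $f\colon G\to X$ with $f(z_k)=a_k$. Extend $f$ to the cone $Z$ over $G$ as follows. Send the apex to $a_1$, and send the segment from the apex to $z_k$ to a path of diameter at most $Cr$. The boundary of each triangle of $Z$ is then mapped to a loop through $a_1$ of diameter at most $2\delta$. Filling these loops, we obtain $f\colon Z\to X$ with $\diam f(Z)\le\epsilon$.

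By Lemma~\ref{lem-factor}(a), the monotone factors $h_i$ of $p_i\circ f$ map $Z$ onto dendrites. Let $z$ be the point given by Lemma~\ref{lem-crossing}. For every edge $e$ of $G$, the connected set $h_i(e)$ contains the median $h_i(z)$. In other words, the fiber of $h_i$ through $z$ meets $e$. The image of this fiber under $f$ is an $i$-level continuum of diameter at most $\epsilon$. Hence $m=f(z)$ satisfies the conditions imposed by all the chosen sides.

If $m$ is a center and $\gamma$ is a side, then $p_i(m)\in p_i(\gamma)$ for both $i$. Taking a side of diameter at most $Cd(a_j,a_k)$, we get
\begin{equation}\label{eq-center}
d(m,a_j)\le Cd(a_j,a_k)\le Cr,\qquad j\ne k.
\end{equation}

\emph{Step 3: the Lipschitz estimate.} Let $m,m'$ be centers of triples $a,a'$ of diameter at most $r$, and let $s=\max_k d(a_k,a_k')$. If $s>r$, then $d(m,m')\le 3Cs$ by~\eqref{eq-center}. We claim that $d(m,m')\le Cs$ when $s\le r$.

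Otherwise $d(p_i(m),p_i(m'))>Cs$ for some $i$. The closed sets $V=\{x\colon x\sim_i m\}$ and $V'=\{x\colon x\sim_i m'\}$ are then more than $Cs$ apart. We will show that for each $k$ at least one of the following holds:
\begin{enumerate}[(A)]
\item $a_k$ is joined to $m'$ by a path of diameter at most $\delta/2$ that misses $V$;
\item $a_k'$ is joined to $m$ by a path of diameter at most $\delta/2$ that misses $V'$.
\end{enumerate}

Join $a_k$ to $a_k'$ by a path $\alpha$ of diameter at most $Cs$. It cannot meet both $V$ and $V'$, and by symmetry we may assume that it misses $V$. Follow a path of diameter at most $C^2r$ from $a_k'$ to $m'$ until its first point $x$ in $V\cup V'$. Call this portion $\beta$.

If $x\in V'$, Step 1 provides an $i$-level path from $x$ to $m'$ of diameter at most $C^3r$. It misses $V$ because $p_i(m)\ne p_i(m')$. Together with $\alpha$ and $\beta$ it forms a path of diameter at most $3C^3r$, so (A) holds. If $x\in V$, then $d(x,m)\le C^2r+s+Cr\le3C^2r$. Continuing $\beta$ by an $i$-level path from $x$ to $m$, we get a path of diameter at most $4C^3r=\delta/2$ that misses $V'$. So (B) holds.

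Two of the three indices satisfy the same alternative. Concatenating the corresponding paths gives a side of $a$ that misses $V$, or a side of $a'$ that misses $V'$. This contradiction proves the claim.

The case $s=0$ shows that the center is unique, and hence symmetric in $a_1,a_2,a_3$. It is a $3C$-Lipschitz function of the triple, and~\eqref{eq-center} implies~\eqref{eq-majority}.
\end{proof}

Together with Proposition~\ref{prop-necessary}, this proves Theorem~\ref{thm-local} for products.

\section{Lipschitz mixers on subsets of polyhedra}\label{sec-poly}

A contractible two-dimensional polyhedron need not embed in a product of two one-dimensional spaces, even topologically. The dunce hat is an example~\cite{MZ}. We will modify $X$ so that the following theorem of Melikhov and Zaj\k{a}c applies. They attribute its collapsible case to Koyama, Krasinkiewicz and Spie\.z.

\begin{theorem}\cite[Corollary 1.9]{MZ}\label{thm-MZ}
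A two-dimensional polyhedron that collapses onto a graph has a piecewise linear embedding into a product of two finite trees.
\end{theorem}

We also use three standard facts. Connected polyhedra are quasiconvex: any two points are joined by a path of length at most a constant times their distance. Piecewise linear (PL) maps of polyhedra are Lipschitz, so PL embeddings are bi-Lipschitz. Finally, a PL map from a subpolyhedron $A\subset B$ to a polyhedron $K$ has a PL extension to a polyhedral neighborhood of $A$ in $B$, and to all of $B$ when $K$ is contractible. The last fact follows from relative simplicial approximation~\cite{Zeeman}.

\begin{proposition}\label{prop-surgery}
Let $X$ be an $LC^1$ continuum of bounded turning in a two-dimensional polyhedron. There are an $LC^1$ continuum $M$ of bounded turning, a Euclidean cube $I$, and a Lipschitz map $\iota\colon X\to M\times I$ such that:
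\begin{enumerate}[(a)]
\item $M$ has a bi-Lipschitz embedding into a product of two spaces of dimension at most one;
\item there is a Lipschitz map $\Phi\colon U\to X$, defined on a neighborhood $U$ of $\iota(X)$ in $M\times I$, with $\Phi\circ\iota=\mathrm{id}_X$.
\end{enumerate}
If $X$ is contractible, then $M$ is simply connected and one can take $U=M\times I$.
\end{proposition}

\begin{proof}
Fix a triangulation of the polyhedron $P\subset\mathbb R^N$ containing $X$. We may assume that $P$ is connected. Let $K$ be the union of the closed simplices contained in $X$, and let $K_1,\dots,K_n$ be its components (possibly $n=0$). Write $G_j$ for the $1$-skeleton of $K_j$, and $G=\bigcup G_j$.

In the interior of each triangle not contained in $X$, choose a small closed triangle disjoint from $X$. Remove from $P$ the interiors of these small triangles and the interiors of all triangles of $K$. What remains is a connected polyhedron $P_0$, consisting of the $1$-skeleton $P^{(1)}$ and some annuli. With $X_0=X\cap P_0$ we have $X=X_0\cup K$ and $X_0\cap K=G$.

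Let $H_j\subset\mathbb R^{N+n}$ be the cone over $G_j$ whose apex is the basis vector $e_{N+j}$. Define
\[
H=\bigcup_j H_j,\qquad Q=P_0\cup H,\qquad M=X_0\cup H.
\]
Let $\pi\colon P_0\cup K\to Q$ be the identity on $P_0$. On each triangle of $K_j$, subdivided at its barycenter, let $\pi$ be the simplicial map that fixes the boundary and sends the barycenter to $e_{N+j}$. Then $\pi$ is PL, $\pi(X)\subset M$, and $\pi^{-1}(P_0)=P_0$.

\emph{Embedding of $M$.} Collapse each annulus in $Q$ onto the boundary of its original triangle. Each edge of $G$ now belongs to exactly one triangle, so the triangles of $H$ can be collapsed as well. Thus $Q$ collapses onto a graph. Property (a) follows from Theorem~\ref{thm-MZ}, or trivially if $\dim Q\le1$.

\emph{Bounded turning of $M$.} Join $x,y\in M$ by a path in $Q$ of length at most $\lambda|x-y|$, where $\lambda$ is the quasiconvexity constant of $Q$. If the path misses $P_0$, it lies in $H\subset M$. Otherwise let $x',y'$ be its first and last points in $P_0$. Each of them is an endpoint of the path or a point of $G$, so both lie in $X_0$. Replace the portion between them by $\pi(E)$, where $E\subset X$ is a continuum containing $x',y'$ with $\diam E\le C|x'-y'|$. The result is a continuum in $M$ that contains $x,y$ and has diameter at most a fixed multiple of $|x-y|$.

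\emph{Loops in $M$.} If a loop in $X_0$ has a filling $f$ in $X$, then it has the filling $\pi\circ f$ in $M$. Moreover, $M$ minus the apexes deformation retracts onto $X_0$ along the rays of the cones. Hence loops near a point of $X_0$ contract in $M$ near that point. At all other points $M$ is locally a polyhedron. By compactness, $M$ is $LC^1$. Since each $G_j$ is connected, any loop in $M$ can be pushed off the apexes and then into $X_0$. So $M$ is simply connected whenever $X$ is.

\emph{The retraction.} Let $I\subset\mathbb R^N$ be a coordinate cube containing $P$, and put $\iota(x)=(\pi(x),x)$. On the subpolyhedron $A=(G\times I)\cup\iota(K)$ of $H\times I$, define $\Phi\colon A\to K$ by
\[
\Phi(g,v)=g\quad (g\in G),\qquad \Phi(\iota(x))=x\quad(x\in K).
\]
These formulas agree on the overlap, because $\pi(x)\in G$ implies $\pi(x)=x$. Extend this PL map to a polyhedral neighborhood $W$ of $A$ in $H\times I$, with values in $K$. Set $\Phi(y,v)=y$ on $P_0\times I$, which meets $W$ in $G\times I$. The resulting map is PL, hence Lipschitz. It sends $U=(X_0\times I)\cup W$ into $X$ and satisfies $\Phi\circ\iota=\mathrm{id}_X$. Since $\iota(X)\cap(H\times I)\subset A$, the set $U$ is a neighborhood of $\iota(X)$ in $M\times I$. This proves (b).

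Finally, each $K_j$ is a retract of $X$. To see this, first retract $P_0\cup K$ onto $P^{(1)}\cup K$. Then send the other components of $K$ and all vertices outside $K$ to a point of $K_j$, and extend over the remaining edges by paths in $K_j$. If $X$ is contractible, it follows that every $K_j$ is contractible. The map $A\cap(H_j\times I)\to K_j$ then extends to all of $H_j\times I$, so we can take $W=H\times I$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-local}]
Only sufficiency for subsets of polyhedra remains. In Theorem~\ref{thm-local} the continuum $X$ is $LC^1$ by assumption. Take $M$, $\iota=(\pi,\mathrm{id})$ and $\Phi$ from Proposition~\ref{prop-surgery}. By Proposition~\ref{prop-local}, $M$ has a symmetric local Lipschitz mixer $\tau$. With $\med$ denoting the coordinatewise median in $I$, let
\begin{equation}\label{eq-transfer}
\sigma(a,b,c)=\Phi\big(\tau(\pi(a),\pi(b),\pi(c)),\,\med(a,b,c)\big).
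\end{equation}
For triples of sufficiently small diameter, the argument of $\Phi$ is defined and is close to $\iota(a)$, so it lies in $U$. Thus $\sigma$ is a symmetric local Lipschitz mixer.

For Theorem~\ref{thm-main}, observe that the proof of Proposition~\ref{prop-surgery} used the $LC^1$ property of $X$ only to show that $M$ is $LC^1$. For any contractible $X$ of bounded turning, the same construction therefore gives a simply connected continuum $M$ of bounded turning which satisfies (a) and (b) with $U=M\times I$. Corollary~\ref{cor-product} provides a symmetric Lipschitz mixer $\tau$ on $M$, and~\eqref{eq-transfer} defines one on $X$.
\end{proof}

The next two examples concern the sharpness of the hypotheses.

\begin{example}\label{ex-cusp}
The disk $X=\{(t^2\cos\theta,t^2\sin\theta,t)\colon 0\le t\le1,\ \theta\in\mathbb R\}$ has bounded turning but no local Lipschitz mixer. Every polyhedron of dimension at least three contains a similar copy of $X$.
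\end{example}

\begin{proof}
Two points $a,b$ are joined by a piece of a meridian of length at most $\sqrt5|a-b|$, followed by an arc of a horizontal circle of diameter at most $(1+\sqrt5)|a-b|$. Suppose that $X$ has a local $L$-Lipschitz mixer. By the proof of Proposition~\ref{prop-necessary}, for small $t$ the circle at height $t$ contracts within distance $2Lt^2$ of itself. Every such contraction passes through the origin, which is impossible when $2Lt<1$.
\end{proof}

\begin{example}\label{ex-spiral}
Local connectedness cannot be dropped from Theorem~\ref{thm-local}. The union $X$ of the unit circle and the spiral $\{(1+2^{-\theta})e^{2\pi i\theta}\colon\theta\ge0\}$ has a local Lipschitz mixer, but does not have bounded turning.
\end{example}

\begin{proof}
The map $(\theta,h)\mapsto(1+2^{-\theta}h)e^{2\pi i\theta}$ is a smooth covering of the annulus $1\le|z|\le2$ by the region $0\le h\le2^\theta$. The preimage of $X$ consists of the points of this region with $h\in\{0\}\cup2^{\mathbb Z}$, and is closed under the coordinatewise median. This median commutes with the deck transformation $(\theta,h)\mapsto(\theta+1,2h)$, so it descends to a local Lipschitz mixer on $X$. Bounded turning fails because $X$ is not locally connected.
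\end{proof}

\section{Mixers with Lipschitz constant one}\label{sec-nonexp}

Let $w=(r_1,\dots,r_n)$ be a finite sequence of nonnegative numbers. A \emph{$w$-chain} from $x$ to $y$ is a sequence of points $x=x_0,\dots,x_n=y$ with $d(x_{k-1},x_k)\le r_k$. The \emph{chain ball} $B_w(x)$ consists of the endpoints of all $w$-chains that start at $x$. In a compact space these sets are compact.

In a geodesic space chain balls are ordinary balls, and condition (ii) below is the hyperconvexity of Aronszajn and Panitchpakdi~\cite{AP}. The use of words as radii, and the extension of maps one point at a time in that setting, come from the theory of absolute retracts of graphs and ordered sets~\cite{JMP, KP}. The arcs $A_w$ in the proof play the role of zigzags in that theory. The following statement contains Theorem~\ref{thm-nonexp}.

\begin{theorem}\label{thm-chain}
For a nonempty compact metric space $X$ the following are equivalent:
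\begin{enumerate}[(i)]
\item $X$ admits a $1$-Lipschitz mixer;
\item every family of pairwise intersecting chain balls in $X$ has a common point;
\item $X$ is isometric to a $1$-Lipschitz retract of a bounded product of metric arcs of $1$-bounded turning;
\item $X$ admits a symmetric $1$-Lipschitz mixer.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii). If two of the points $a,b,c$ lie in $B_w(x)$, then so does $\sigma(a,b,c)$. Indeed, applying $\sigma$ to two $w$-chains that start at $x$ and one constant chain gives a $w$-chain that starts at $x$. Now suppose that $B_1,\dots,B_n$, $n\ge3$, are chain balls and that any $n-1$ of them have a common point. Choose $y_k\in\bigcap_{j\ne k}B_j$ for $k=1,2,3$. Then $\sigma(y_1,y_2,y_3)$ lies in every $B_j$. Induction and compactness give (ii).

(ii)$\implies$(iii). Fix $R>\diam X$. For $w=(r_1,\dots,r_n)$ with $0<r_k\le R$, let
\[
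A_w=\Big\{u\in\prod_{k=1}^n[0,r_k]\colon\ u_k<r_k\text{ implies }u_j=0\text{ for all }j>k\Big\}.
\]
This is a polygonal arc along which the coordinates increase one at a time. Hence it has $1$-bounded turning in the supremum metric.

Given also $x\in X$, put $B_0=\{x\}$ and $B_k=B_{(r_1,\dots,r_k)}(x)$, and define
\[
\varphi_{x,w}(y)=\big(\min(\dist(y,B_{k-1}),r_k)\big)_{k=1}^n.
\]
If the $k$th coordinate is less than $r_k$, then $y\in B_k$ and all later coordinates vanish. So $\varphi_{x,w}$ is a $1$-Lipschitz map into $A_w$, and it sends $x$ to $0$. Together these maps define $\varphi\colon X\to\Pi=\prod_{x,w}A_w$. The factors with $w=(R)$ show that $\varphi$ is an isometric embedding.

We claim that if $\varphi(x)$ and $\varphi(y)$ are joined by an $(s_1,\dots,s_n)$-chain in $\Pi$, then $x$ and $y$ are joined by such a chain in $X$. This is clear if some $s_k\ge R$. Otherwise choose $r_k\in(s_k,R]$ and project the chain to the factor indexed by $x$ and $w=(r_1,\dots,r_n)$. We get points $0=u^0,\dots,u^n=\varphi_{x,w}(y)$ in $A_w$. By induction on $k$ we have $u^{k-1}_k=0$, and hence $u^k_k\le s_k<r_k$. For $k=n$ this gives $y\in B_w(x)$. The claim follows by compactness as $r_k\to s_k$.

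Identify $X$ with $\varphi(X)$. Consider the maps $f\colon S\to X$, $X\subset S\subset\Pi$, that fix $X$ pointwise and have the following property: for every $w$, if $a,b\in S$ are joined by a $w$-chain in $\Pi$, then $f(a),f(b)$ are joined by a $w$-chain in $X$. By the claim, the identity of $X$ is such a map. By Zorn's lemma there is a maximal one.

Suppose that $z\in\Pi\setminus S$. Take all chain balls $B_w(f(a))\subset X$ for which $a\in S$ is joined to $z$ by a $w$-chain in $\Pi$. Any two of them intersect, as one sees by concatenating a chain from $a$ to $z$ with the reverse of a chain from $a'$ to $z$. By (ii) they have a common point. Taking this point as $f(z)$ contradicts maximality. Hence $S=\Pi$, and chains with one step show that $f$ is a $1$-Lipschitz retraction.

(iii)$\implies$(iv). By Lemma~\ref{lem-dendrite}, the median on an arc of $1$-bounded turning is $1$-Lipschitz. Apply it in each coordinate and compose with the retraction.

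The implication (iv)$\implies$(i) is immediate.
\end{proof}

For the continua of Theorem~\ref{thm-main}, a similar description holds with arbitrary Lipschitz constants.

\begin{corollary}\label{cor-retract}
Let $X$ be as in Theorem~\ref{thm-main}. Then $X$ admits a Lipschitz mixer if and only if it is bi-Lipschitz equivalent to a Lipschitz retract of a bounded product of metric arcs of $1$-bounded turning.
\end{corollary}

\begin{proof}
Such a retract inherits a Lipschitz mixer from the product. Conversely, suppose that $X$ has a Lipschitz mixer. If $X\subset Y_1\times Y_2$, apply Theorem~\ref{thm-chain} to $(X,\rho)$. In the polyhedral case apply it to $(M,\rho)\times I$, which has a $1$-Lipschitz mixer and contains the bi-Lipschitz copy $\iota(X)$ of $X$ as a Lipschitz retract.
\end{proof}

\section{Questions and remarks}\label{sec-questions}

\begin{question}
Does the conclusion of Corollary~\ref{cor-retract} hold for every compact subset of $\mathbb R^n$?
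\end{question}

For quasiconvex sets this follows from Hohti's theorem. The proof of Theorem~\ref{thm-chain} does not answer the question, because each use of an $L$-Lipschitz mixer enlarges the chain balls by the factor $L$.

\begin{question}
Let $Y$ be a two-dimensional continuum with a Lipschitz mixer. Does every contractible subcontinuum of $Y$ with bounded turning admit a Lipschitz mixer?
\end{question}

We close with comments on two questions from~\cite{Kovalev}.

\begin{remark}
Question 6.2 of~\cite{Kovalev} asks whether a space with a Lipschitz mixer has a Lipschitz mean, that is, a symmetric Lipschitz map $\mu\colon X^2\to X$ with $\mu(a,a)=a$. As noted there, a symmetric mixer gives a mean when one argument is fixed. The answer is therefore positive for the continua of Theorem~\ref{thm-main} and for compact spaces with a $1$-Lipschitz mixer.
\end{remark}

\begin{remark}
Question 6.1 of~\cite{Kovalev} asks whether a metric circle with a \emph{semilocal} Lipschitz mixer, defined on all triples in which some two points are close, must be a quasicircle. The answer is negative. Let $\omega$ be an increasing concave function with $\omega(0)=0$ and $\omega(t)=1/\log(1/t)$ for small $t>0$, and equip $S^1$ with the metric $\omega(|x-y|)$. Since $\omega(Lt)\le L\omega(t)$ for $L\ge1$, the semilocal mixer of the round circle~\cite[Theorem 5.1]{Kovalev} remains Lipschitz. However, $n$ equally spaced points have mutual distances at least $c/\log n$. This circle is thus not doubling, and so it is not a quasicircle.
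\end{remark}

\end{document}
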